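\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assump}{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\W}{\mathcal W_1}
\newcommand{\Cm}{\mathfrak M}

\title{A short proof of a deviation inequality for the simulated density of a McKean-Vlasov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the deviation inequality of Hoffmann and Liu for the kernel estimator of a McKean-Vlasov density computed from an interacting Euler scheme. The likelihood ratio between the particles and their independent counterparts is a product of ratios of Gaussian densities. One application of H\"older's inequality per time step bounds it in $L^p$, provided that $p$ decreases along the scheme. The result then follows from Bernstein's inequality for independent variables. The constant in the exponent is explicit, and a nonlinear drift needs only one derivative in the measure, whatever the dimension.
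\end{abstract}

\section{Introduction}

\subsection{Motivation}

Fix $T>0$ and $d\geq1$, and write $\mathcal P_1$ for the probability measures on $\R^d$ with a finite first moment. Given $\mu_0\in\mathcal P_1$, a drift $b:[0,T]\times\R^d\times\mathcal P_1\to\R^d$ and a diffusion matrix $\sigma:[0,T]\times\R^d\to\R^{d\times d}$, consider the McKean-Vlasov equation
\begin{equation}\label{mkv}
dX_t=b(t,X_t,\mu_t)\,dt+\sigma(t,X_t)\,dB_t,\qquad \mu_t=\mathcal L(X_t),
\end{equation}
where $B$ is a Brownian motion in $\R^d$. Following \cite{BT,AKH}, one approximates the density $\mu_T(x)$ by running an Euler scheme of step $h$ for $N$ interacting particles, and smoothing their final positions with a kernel of bandwidth $\eta$. The main result of Hoffmann and Liu \cite[Theorem 2.6]{HL} is that, when $Nh$ is bounded, the error has the same Bernstein tail as for an independent sample, up to constants.

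The difficulty is that the particles are dependent, while the Lipschitz norm of the kernel blows up as $\eta\to0$. It is overcome in \cite{HL} by adapting the proof of Della Maestra and Hoffmann \cite{DMH}, which builds on Lacker \cite{Lac}. The scheme is interpolated in continuous time, and Girsanov's theorem is justified by a local Novikov criterion. The horizon is then cut into short blocks, across which conditional probabilities are propagated by Bayes' rule and two Cauchy-Schwarz inequalities per block. The required integrability is derived from sub-Gaussian moment bounds. For continuous-time systems on the torus, Jackson and Zitridis \cite{JZ} reach concentration by another route, through a variational formula and an entropy estimate for controlled particles. Our aim is a proof that needs neither construction.

\subsection{Results and organisation of the paper}

Section \ref{sec:main} contains the statements. Theorem \ref{thm:dev} is the deviation inequality of \cite{HL}, and Theorem \ref{thm:nonlin} extends it to drifts that are nonlinear in the measure.

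The proofs are in Section \ref{sec:proofs} and rest on one observation. Let $D_m$ be the likelihood ratio, after $m$ steps, of the particle system with respect to independent particles, and let $u_m$ be the normalised difference of their drifts. A Gaussian integral gives
\[
\|D_{m+1}\|_p=\big\|D_m\,e^{(p-1)h|u_m|^2/2}\big\|_p .
\]
H\"older's inequality removes the exponential if the exponent on $D_m$ is raised by an amount of order $(p-1)h$. This loss is proportional to $p-1$. Starting from $p=2$, we can therefore let the exponent decrease geometrically towards $1$, and it remains bounded away from $1$ at time $T$. The only input is a bound on $\E[e^{|u_m|^2/a}]$ for one constant $a$, which follows from Hoeffding's lemma and the strong rate of the Euler scheme. The likelihood ratio is written down directly, so there is no martingale criterion to check and no subdivision to choose.

The plan of comparing with independent copies, at the cost of a power of the probability, comes from \cite{Lac,DMH,HL}, and so does the kind of exponential moment we use. A loss that is exponential in $T$ already appears in the asymptotic bound of \cite{Lac}. Time-dependent exponents are familiar from Gross's work on hypercontractivity \cite{Gro}. Passing from an $L^p$ bound to rare events is standard; see \cite{Zha} for its use with marginals of stationary particle systems. Our contribution is the one-step recursion that replaces the block argument, together with a shorter treatment of nonlinear drifts.

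\section{Main results}\label{sec:main}

\subsection{Notation and assumptions}

We write $|\cdot|$ for Euclidean norms and $\W$ for the $1$-Wasserstein distance. The norms of functions on $\R^d$ are $|\cdot|_{L^p}$, $|\cdot|_{L^p(\nu)}$ and $|\cdot|_\infty$, and $\|\cdot\|_p$ is the norm of $L^p(\PP)$. A measure and its density share the same symbol. A function is $\mathcal C^{k,l}_b$ if it is bounded and has bounded continuous derivatives up to order $k$ in $t$ and $l$ in $x$. The letter $\Cm$ stands for positive constants that depend only on the model $(\mu_0,b,\sigma,T,d)$ and may change between occurrences. The first three assumptions are those of \cite{HL}.

\begin{assump}\label{A1}
For some $\gamma>0$, we have $\int e^{\gamma|x|^2}\mu_0(dx)<\infty$.
\end{assump}

\begin{assump}\label{A2}
The matrix $\sigma$ is $\mathcal C_b^{1,3}$, $\partial_t\sigma$ is $\mathcal C_b^{0,1}$, and $\sigma\sigma^\top\geq C_\sigma I$ for some $C_\sigma>0$.
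\end{assump}

\begin{assump}\label{A3}
We have $b(t,x,\mu)=\int\widetilde b(t,x,y)\mu(dy)$, where $\widetilde b$ is bounded and has bounded continuous derivatives up to order $1$ in $t$, $3$ in $x$ and $2$ in $y$.
\end{assump}

Fix $\beta>0$ such that $|\widetilde b|\leq\beta$, and let $L$ be a Lipschitz constant of $b$ in $(t,x,\mu)$, the distance on $\mathcal P_1$ being $\W$. It is classical that \eqref{mkv} has a unique strong solution and that $\mu_T$ has a bounded continuous density; see \cite{Szn,BKRS}.

\subsection{The estimator of $\mu_T(x)$}

Let $M\geq1$ be an integer, $h=T/M$ and $t_m=mh$. Take independent Brownian motions $B^1,\dots,B^N$ and set $Z_{m+1}^n=h^{-1/2}(B^n_{t_{m+1}}-B^n_{t_m})$. The particle system and $N$ copies of the abstract Euler scheme are given by
\begin{align}
\bar X^n_{m+1}&=\bar X^n_m+h\,b\Big(t_m,\bar X^n_m,\frac1N\sum_{j=1}^N\delta_{\bar X^j_m}\Big)+\sqrt h\,\sigma(t_m,\bar X^n_m)Z^n_{m+1},\label{X}\\
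Y^n_{m+1}&=Y^n_m+h\,b(t_m,Y^n_m,\mu_{t_m})+\sqrt h\,\sigma(t_m,Y^n_m)Z^n_{m+1}.\label{Y}
\end{align}
The initial values $\bar X_0^n=Y_0^n$ are i.i.d.\ with law $\mu_0$ and independent of the Brownian motions. Thus $Y_m^1,\dots,Y_m^N$ are i.i.d., and we call their law $\bar\mu^h_{t_m}$.

Let $K:\R^d\to\R$ be bounded and integrable with $\int K=1$, as are all the kernels of \cite{HL}. With $K_\eta=\eta^{-d}K(\cdot/\eta)$, the estimator is
\[
\widehat\mu_T^{N,h,\eta}(x)=\frac1N\sum_{n=1}^NK_\eta(x-\bar X^n_M).
\]

\subsection{The deviation inequality}

Given $x\in\R^d$, and with $\star$ denoting convolution, set
\[
\eta^\star(\varepsilon)=\sup\Big\{\eta>0:\ \sup_{0<\eta'\leq\eta}|K_{\eta'}\star\mu_T(x)-\mu_T(x)|\leq\varepsilon\Big\}.
\]

\begin{theorem}\label{thm:dev}
Suppose that Assumptions \ref{A1}, \ref{A2} and \ref{A3} hold, and fix $x\in\R^d$, $N\geq2$ and $\varepsilon,\mathfrak C>0$. If $Nh\leq\mathfrak C$, $0<\eta<\eta^\star(\varepsilon/3)$ and
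\begin{equation}\label{step}
|K|_{L^1}\,|\bar\mu_T^h-\mu_T|_\infty\leq\varepsilon/3,
\end{equation}
then
\begin{equation}\label{dev}
\PP\Big(\big|\widehat\mu_T^{N,h,\eta}(x)-\mu_T(x)\big|\geq\varepsilon\Big)\leq2\kappa_1\exp\Big(-\frac{\kappa_2N\varepsilon^2}{|K_\eta(x-\cdot)|^2_{L^2(\mu_T)}+|K_\eta|_\infty\,\varepsilon}\Big),
\end{equation}
where $\kappa_1$ depends only on $\mathfrak C$ and the model, and $\kappa_2=\frac1{36}\exp(-8\beta^2T/C_\sigma)$.

Moreover, with a larger $\kappa_1$ of the same kind, \eqref{dev} holds without condition \eqref{step}.
\end{theorem}

We make three comments. {\bf 1)} In \cite{HL}, the condition on the step is written $h<h^\star(\frac13|K|_{L^1}^{-1}\varepsilon)$, where $h^\star(\delta)$ is the supremum of the steps such that $|\bar\mu^h_T-\mu_T|_\infty\leq\delta$. It is used there in the form \eqref{step}. The two conditions are not formally equivalent, since the error need not be monotone in $h$. Thanks to its last assertion, Theorem \ref{thm:dev} contains \cite[Theorem 2.6]{HL} under either reading. {\bf 2)} Only that last assertion uses the density estimate of Gobet and Labart \cite{GL}, which concerns a single diffusion and is also invoked in \cite{HL}. The first assertion uses only that the coefficients are bounded and Lipschitz and that $\sigma$ is elliptic. {\bf 3)} Assumption \ref{A1} plays no part in the proof, and the dimension does not appear in $\kappa_2$.

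\subsection{Drifts that are nonlinear in the measure}

\begin{assump}\label{A4}
For some $L>0$, the drift is $L$-Lipschitz in $(t,x)$, uniformly in $\mu$. For every $(t,x)$, the map $f=b(t,x,\cdot)$ has a linear functional derivative $\delta f$, that is,
\[
f(\nu')-f(\nu)=\int_0^1\!\!\int\delta f\big(y,(1-s)\nu+s\nu'\big)\,(\nu'-\nu)(dy)\,ds,
\]
and $|\delta f(y,\nu)-\delta f(y',\nu')|\leq L\big(|y-y'|+\W(\nu,\nu')\big)$.
\end{assump}

\begin{theorem}\label{thm:nonlin}
Under Assumptions \ref{A1}, \ref{A2} and \ref{A4}, the first assertion of Theorem \ref{thm:dev} holds, with $\beta$ replaced by a constant that depends only on the model. The last assertion holds as well if $(t,x)\mapsto b(t,x,\mu_t)$ is $\mathcal C_b^{1,3}$.
\end{theorem}

Assumption \ref{A4} is a part of Assumption 4 of \cite{HL}, whose constants we read as uniform. That assumption is also designed to give the $\mathcal C_b^{1,3}$ property. The corresponding result \cite[Theorem 2.11]{HL} requires in addition at least $d/2$ derivatives in the measure, the last one with a product structure, and its proof uses bounds on $U$-statistics and on empirical Wasserstein distances. None of these is needed here. Assumption \ref{A4} also allows unbounded Lipschitz interactions such as $\widetilde b(t,x,y)=y-x$.

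\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:dev}}

Throughout, $Nh\leq\mathfrak C$. We view $\bar X_m$, $Y_m$ and $Z_m$ as vectors of $\R^{Nd}$, and set
\[
a=8\beta^2/C_\sigma,\qquad\theta=\tfrac12e^{-aT}.
\]
The theorem is a consequence of the following comparison.

\begin{prop}\label{prop:comp}
There is a constant $\kappa_1$, depending only on $\mathfrak C$ and the model, such that for every Borel set $A\subset\R^{Nd}$,
\[
\PP(\bar X_M\in A)\leq\kappa_1\,\PP(Y_M\in A)^\theta.
\]
\end{prop}

To prove it, define $u_m=(u_m^1,\dots,u_m^N)\in\R^{Nd}$, a function of $Y_m$, by
\[
u^n_m=\sigma(t_m,Y^n_m)^{-1}\Delta^n_m,\qquad
\Delta^n_m=b\Big(t_m,Y^n_m,\frac1N\sum_{j=1}^N\delta_{Y^j_m}\Big)-b(t_m,Y^n_m,\mu_{t_m}).
\]
We need one estimate on the independent particles, which is proved at the end of this subsection.

\begin{lemma}\label{lem:exp}
There is a constant $\Lambda\geq1$, depending only on $\mathfrak C$ and the model, such that $\E[e^{|u_m|^2/a}]\leq\Lambda$ for $0\leq m<M$.
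\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:comp}]
\textsc{Step 1.} From a given state, the Markov chains \eqref{X} and \eqref{Y} take Gaussian steps with the same covariance. In the affine coordinates in which the step of \eqref{Y} is $Z_{m+1}\sim\mathcal N(0,I)$, the step of \eqref{X} has law $\mathcal N(\sqrt h\,u_m,I)$. The initial laws agree, so multiplying the ratios of the transition densities gives
\begin{equation}\label{lr}
\PP(\bar X_M\in A)=\E\big[D_M\mathbf 1_{\{Y_M\in A\}}\big],\qquad
D_m=\prod_{k<m}\exp\Big(\sqrt h\,u_k\cdot Z_{k+1}-\frac h2|u_k|^2\Big).
\end{equation}
Since $Z_{m+1}$ is independent of $(D_m,u_m)$, we can integrate it out: for every $p\geq1$,
\begin{equation}\label{gauss}
\E\big[D_{m+1}^p\big]=\E\big[D_m^p\,e^{p(p-1)h|u_m|^2/2}\big].
\end{equation}

\noindent\textsc{Step 2.} Let $\theta_m=\frac12(1+ah)^{-m}$ and $p_m=(1-\theta_m)^{-1}$. Fix $m<M$ and put $s=\theta_m-\theta_{m+1}=ah\theta_{m+1}$. Since $p_{m+1}\leq2$, we have
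\[
\frac1{p_{m+1}}=\frac1{p_m}+s,\qquad\frac{(p_{m+1}-1)h}2=\frac{p_{m+1}\theta_{m+1}h}{2}\leq\frac sa.
\]
By \eqref{gauss}, H\"older's inequality and Lemma \ref{lem:exp},
\[
\|D_{m+1}\|_{p_{m+1}}\leq\big\|D_m\,e^{s|u_m|^2/a}\big\|_{p_{m+1}}\leq\|D_m\|_{p_m}\,\E\big[e^{|u_m|^2/a}\big]^s\leq\|D_m\|_{p_m}\,\Lambda^{\theta_m-\theta_{m+1}}.
\]
As $D_0=1$, it follows that $\|D_M\|_{p_M}\leq\Lambda^{\theta_0-\theta_M}\leq\Lambda^{1/2}$. H\"older's inequality in \eqref{lr} now gives $\PP(\bar X_M\in A)\leq\Lambda^{1/2}\,\PP(Y_M\in A)^{\theta_M}$. Since $\theta_M\geq\theta$, we may take $\kappa_1=\Lambda^{1/2}$.
\end{proof}

\subsubsection*{End of the proof of Theorem \ref{thm:dev}}

\textsc{Step 1.} Bernstein's inequality \cite[Chapter 2]{BLM} states that the average of $N$ centred i.i.d.\ variables, bounded by $Q$ and of variance at most $V$, has absolute value at least $t>0$ with probability at most $2\exp(-Nt^2/(2V+\frac23Qt))$. Let $\varphi=K_\eta(x-\cdot)$. Apply this to the variables $\varphi(Y_M^n)-\int\varphi\,d\bar\mu_T^h$, with $Q=2|\varphi|_\infty$, and transfer the bound by Proposition \ref{prop:comp}:
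\begin{equation}\label{bern}
\PP\Big(\Big|\frac1N\sum_{n=1}^N\varphi(\bar X^n_M)-\int\varphi\,d\bar\mu_T^h\Big|\geq t\Big)\leq2\kappa_1\exp\Big(-\frac{\theta Nt^2}{2\big(|\varphi|^2_{L^2(\bar\mu_T^h)}+|\varphi|_\infty t\big)}\Big).
\end{equation}

\noindent\textsc{Step 2.} Let $\rho=\int|\varphi(y)|\,|\bar\mu_T^h(y)-\mu_T(y)|\,dy$. Condition \eqref{step} gives $\rho\leq\varepsilon/3$. Together with $\eta<\eta^\star(\varepsilon/3)$, this implies
\[
\Big|\int\varphi\,d\bar\mu_T^h-\mu_T(x)\Big|\leq\frac{2\varepsilon}3,\qquad
|\varphi|^2_{L^2(\bar\mu_T^h)}\leq|\varphi|^2_{L^2(\mu_T)}+|\varphi|_\infty\frac\varepsilon3.
\]
By the first bound, the event in \eqref{dev} is contained in the event in \eqref{bern} with $t=\varepsilon/3$. By the second, we obtain \eqref{dev} with $\kappa_2=\theta/18$. This proves the first assertion.

\smallskip
\noindent\textsc{Step 3.} For the last assertion, it remains to treat the case $\rho>\varepsilon/3$. We use \cite[Theorem 2.3]{GL}: for a diffusion with a $\mathcal C_b^{1,3}$ drift and a matrix $\sigma$ as in Assumption \ref{A2}, started at $z$, the densities at time $T$ of the process and of its Euler scheme differ at $y$ by at most $c_1he^{-c_2|y-z|^2}$. Here $c_1,c_2>0$ depend only on $T$, $d$ and the coefficients.

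The drift $(t,x)\mapsto b(t,x,\mu_t)=\E[\widetilde b(t,x,X_t)]$ is $\mathcal C_b^{1,3}$. Indeed, derivatives in $x$ pass under the expectation. By It\^o's formula, its time derivative is the bounded continuous function $\E[(\partial_t+\mathcal A_t)\widetilde b(t,x,\cdot)(X_t)]$, where $\mathcal A_t$ is the generator of \eqref{mkv}. Integrating the estimate against $dy\,\mu_0(dz)$, we get $|\bar\mu_T^h-\mu_T|_{L^1}\leq\Cm h$.

Hence $\rho>\varepsilon/3$ forces $N\varepsilon/|\varphi|_\infty\leq3\Cm\mathfrak C$. The right-hand side of \eqref{dev} is then at least $2\kappa_1e^{-3\kappa_2\Cm\mathfrak C}$, which exceeds $1$ once $\kappa_1$ is enlarged. \qed

\subsubsection*{Proof of Lemma \ref{lem:exp}}

\textsc{Step 1.} We recall the usual strong error bound. Solve \eqref{mkv} with $X_0=Y_0^1$ and $B=B^1$, and let $e_m=\E[|X_{t_m}-Y^1_m|^2]$. The coefficients are bounded, so $\W(\mu_t,\mu_s)^2\leq\E[|X_t-X_s|^2]\leq\Cm|t-s|$. They are also Lipschitz, so for $s\in[t_k,t_{k+1}]$,
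\[
\E\big[|b(s,X_s,\mu_s)-b(t_k,Y^1_k,\mu_{t_k})|^2+|\sigma(s,X_s)-\sigma(t_k,Y_k^1)|^2\big]\leq\Cm(h+e_k).
\]
The Cauchy-Schwarz inequality and It\^o's isometry give $e_m\leq\Cm h\sum_{k<m}(h+e_k)$. By Gr\"onwall's lemma,
\begin{equation}\label{euler}
\W(\bar\mu^h_{t_m},\mu_{t_m})^2\leq e_m\leq\Cm h.
\end{equation}

\noindent\textsc{Step 2.} Fix $m$ and $n$, and write $\Delta=\Delta_m^n$ and $R=\E[\Delta\,|\,Y_m^n]$. Hoeffding's lemma \cite[Lemma 2.2]{BLM} states that $\E[e^{\xi-\E\xi}]\leq e^{c^2/2}$ whenever $|\xi|\leq c$. Given $Y_m^n$, the vector $\Delta$ is a constant plus the $N-1$ independent terms $N^{-1}\widetilde b(t_m,Y_m^n,Y_m^j)$, $j\neq n$, each of norm at most $\beta/N$. Therefore
\begin{equation}\label{fluct}
\E\big[e^{v\cdot(\Delta-R)}\,\big|\,Y_m^n\big]\leq e^{\beta^2|v|^2/(2N)}\qquad\text{for all }v\in\R^d.
\end{equation}
Each term with $j\neq n$ has conditional mean $N^{-1}b(t_m,Y_m^n,\bar\mu^h_{t_m})$, and the term $j=n$ differs from this by at most $2\beta/N$. Thus $|R|\leq2\beta/N+L\W(\bar\mu^h_{t_m},\mu_{t_m})$, and \eqref{euler} gives $N|R|^2\leq8\beta^2+\Cm\mathfrak C$. In particular,
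\begin{equation}\label{mean}
\E\big[e^{N|R|^2/(4\beta^2)}\big]\leq\Lambda_0,
\end{equation}
where $\Lambda_0$ depends only on $\mathfrak C$ and the model.

\smallskip
\noindent\textsc{Step 3.} In \eqref{fluct}, take $v=\beta^{-1}\sqrt{N/2}\,G$, where $G$ is an independent standard Gaussian vector of $\R^d$, and integrate in $G$:
\[
\E\big[e^{N|\Delta-R|^2/(4\beta^2)}\,\big|\,Y_m^n\big]\leq\E\big[e^{|G|^2/4}\big]=2^{d/2}.
\]
With $|\Delta|^2\leq2|\Delta-R|^2+2|R|^2$ and \eqref{mean}, this yields $\E[e^{N|\Delta|^2/(8\beta^2)}]\leq2^{d/2}\Lambda_0$. Finally, ellipticity gives $|u_m|^2/a\leq\sum_n|\Delta^n_m|^2/(8\beta^2)$, so by convexity of the exponential,
\[
\E\big[e^{|u_m|^2/a}\big]\leq\frac1N\sum_{n=1}^N\E\big[e^{N|\Delta_m^n|^2/(8\beta^2)}\big]\leq2^{d/2}\Lambda_0=:\Lambda.\tag*{$\square$}
\]

\subsection{Proof of Theorem \ref{thm:nonlin}}

Under Assumption \ref{A4}, the drift is $L$-Lipschitz in $\mu$ for $\W$, because $\delta f$ is $L$-Lipschitz in $y$. The coefficients of \eqref{mkv} are thus Lipschitz and $X_0$ is square integrable. Hence $\E[|X_t-X_s|^2]\leq\Cm|t-s|$ still holds, and so does \eqref{euler}. Apart from the $\mathcal C_b^{1,3}$ property, which is now a hypothesis, Assumption \ref{A3} was otherwise used only for \eqref{fluct} and \eqref{mean}. It suffices to prove these two bounds for some $\beta$ that depends only on the model.

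\smallskip
\noindent\textsc{Step 1.} We use the norm $\|\xi\|_{\psi_2}=\inf\{r>0:\E[e^{|\xi|^2/r^2}]\leq2\}$. For a centred real variable $\xi$, it is equivalent, up to absolute factors, to the least $\tau$ such that $\E[e^{\lambda\xi}]\leq e^{\tau^2\lambda^2/2}$ for all $\lambda\in\R$ \cite[Proposition 2.5.2]{Ver}.

Let $U_m=\sqrt h\sum_{k<m}\sigma(t_k,Y^1_k)Z^1_{k+1}$. Since $\sigma$ is bounded, successive conditioning gives $\E[e^{v\cdot U_m}]\leq e^{\Cm|v|^2}$, so $\|U_m\|_{\psi_2}\leq\Cm$. From $|b(t,y,\mu_t)|\leq\Cm(1+|y|)$ and Assumption \ref{A1}, we get
\[
\|Y_m^1\|_{\psi_2}\leq\Cm\Big(1+h\sum_{k<m}\|Y_k^1\|_{\psi_2}\Big),
\]
and Gr\"onwall's lemma gives $\|Y_m^1\|_{\psi_2}\leq\Cm$. For a $1$-Lipschitz function $g$, we have $|g(Y^1_m)-\E g(Y^1_m)|\leq|Y^1_m|+\E|Y^1_m|$. There is therefore a constant $\tau$, depending only on the model, such that for all such $g$ and all $\lambda\in\R$,
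\begin{equation}\label{subg}
\E\big[e^{\lambda(g(Y_m^1)-\E g(Y_m^1))}\big]\leq e^{\tau^2\lambda^2/2}.
\end{equation}

\noindent\textsc{Step 2.} We use the martingale proof of McDiarmid's inequality, in its sub-Gaussian form (see \cite{Kon}). Given $Y_m^n$, the variable $v\cdot\Delta$ is a function of the independent variables $Y^j_m$, $j\neq n$, with Lipschitz constant $L|v|/N$ in each. Reveal them one at a time. Given the past, each increment of the conditional expectation of $v\cdot\Delta$ is a centred function of the new variable, with the same Lipschitz constant. Applying \eqref{subg} to the $N-1$ increments gives \eqref{fluct} for any $\beta\geq\tau L$.

\smallskip
\noindent\textsc{Step 3.} We bound $R$ by exchanging one sample point with an independent copy, a standard device for such weak errors (see \cite{CST}). Fix $y\in\R^d$, and let $f=b(t_m,y,\cdot)$ and $\nu=\bar\mu^h_{t_m}$. Let $\zeta',\zeta^1,\dots,\zeta^N$ be i.i.d.\ with law $\nu$, and set $\pi=N^{-1}\sum_j\delta_{\zeta^j}$ and $\pi_s=(1-s)\nu+s\pi$. Define $\pi_s'$ likewise, with $\zeta'$ in place of $\zeta^1$. By symmetry, and then by exchanging $\zeta^1$ and $\zeta'$ in the second term,
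\begin{align*}
\E[f(\pi)]-f(\nu)&=\int_0^1\E\big[\delta f(\zeta^1,\pi_s)-\delta f(\zeta',\pi_s)\big]\,ds\\
&=\int_0^1\E\big[\delta f(\zeta^1,\pi_s)-\delta f(\zeta^1,\pi'_s)\big]\,ds.
\end{align*}
Since $\W(\pi_s,\pi_s')\leq|\zeta^1-\zeta'|/N$, this has norm at most $\Cm/N$. Replacing $\zeta^1$ by $y$ in $\pi$ changes $\E[f(\pi)]$ by at most $L\,\E|y-\zeta^1|/N$, and the resulting value is $R+f(\mu_{t_m})$ evaluated at $Y_m^n=y$. Consequently,
\[
|R|\leq\frac{\Cm(1+|Y^n_m|)}N+L\W(\bar\mu^h_{t_m},\mu_{t_m}).
\]
By \eqref{euler}, $N|R|^2\leq\Cm(1+\mathfrak C+|Y_m^n|^2)$. Since $\|Y_m^n\|_{\psi_2}\leq\Cm$, the bound \eqref{mean} holds as soon as $\beta$ exceeds a constant that depends only on the model. \qed

\end{document}
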